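\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mx}{\mu_{\max}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Invariant differential operators of maximal order\\ and Wronskians}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the order of a multilinear differential operator between tensor
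fields which commutes with all vector fields and whose order in each
argument is prescribed. We obtain a sharp bound for all tensor types and in
all dimensions. For densities we compute the bound and determine all
density-valued operators attaining it. They are built from Wronskians and, on
the line, from the exterior differential and the Grozman operator. As an
application, an invariant $r$-linear operator on the line with order at most
$r$ in each argument has order at most $r(r+1)/2$. The maximal order as a
function of $r$ alone is not determined here.
\end{abstract}

\section{Introduction}

An old problem, going back to Veblen and developed by Kirillov \cite{kir} (see
also \cite{gls}), is to describe the multilinear differential operators
between tensor fields which commute with all changes of coordinates. Bilinear
operators were classified by Grozman \cite{gr}, skew-symmetric operators on
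the line by Feigin and Fuchs \cite{ff}, and ternary operators on densities by
Bouarroudj \cite{bo}. For an arbitrary number $r$ of arguments no
classification is known, and a basic question is how large the order can be.

The order is bounded once the dimension and $r$ are fixed (see \cite{gls};
cf.\ \cite{fkk}). On the line, Chen, Su, Wu and Xiao \cite{cswx} recently
proved the bound $r^2-r+1$, uniformly in the weights. When all weights vanish
the maximal order is $r(r+1)/2$; see \cite[Example 3.7]{cswx}, which rests on
work of Dotsenko. The value $r(r+1)/2$ is also the maximum over all weights
for $r\le 3$, so it is the natural candidate in general. For other recent work
on these operators see \cite{dms}.

In the present paper, we solve the version of the order problem in which the
order $m_i$ in the $i$-th argument is prescribed. Let $U$ be an irreducible
$\fgl_n$-module. The dual $V_m(U)$ of the space of $m$-jets of tensor fields
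of type $U$ is a graded module for the vector fields vanishing at the origin.
Let $\mx(V_m(U))$ be the largest mean degree of a graded submodule. Our first
main result (Theorem \ref{tgeneral}) is that the order $k$ of an invariant
operator satisfies
$$k\le \sum_{i=1}^r\mx(V_{m_i}(U_i)),$$
and that no term on the right can be decreased. For densities of nonzero
weights in dimension $n$ this reads (Theorem \ref{tdensity})
\begin{equation}\label{eintro}
k\le \frac{n}{n+1}\,(m_1+\cdots+m_r).
\end{equation}
Our second main result (Theorem \ref{textremal}) lists the density-valued
operators for which equality holds. For $n\ge2$ they are the linear
combinations of products of Wronskians. For $n=1$ and nonzero weights exactly
two more kinds of factors appear, the differential of a Poisson bracket and
the Grozman operator.

We note that on the line, when $x^2\partial$ acts on each jet space as a
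single Jordan block, (\ref{eintro}) follows from the Clebsch--Gordan rule for
$\fsl_2$. That argument does not cover the resonant weights, and it does not
single out the operators invariant under all vector fields. To our knowledge,
the general bound and the classification of the extremal operators are new.

The essential point is to put on each jet space a Hermitian metric satisfying
an equation which is preserved by tensor products. The existence of such
metrics is a special case of a theorem of King \cite{king}. Using them to
control tensor products is a known method, modelled on the theorem of
Narasimhan and Seshadri \cite{ns} and on Faltings' treatment of filtered vector
spaces \cite{fa} (cf.\ \cite{fw}). In the case of equality, the metric shows
that the operator is invariant under a semisimple Lie algebra. We identify
this algebra by an argument of Goursat--Kolchin--Ribet type (cf.\
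\cite{katz}), and then apply classical invariant theory.

These results fall short of settling the problem with $r$ alone prescribed. We
obtain the bound $r(r+1)/2$ for all weights under a condition on the $m_i$
(Corollary \ref{cline}), and some invariant operators do not satisfy that
condition (Remark \ref{rlimit}).

The contents of the sections are as follows. In Section 2, we discuss slopes
and balanced metrics for graded modules. In Section 3, we prove the bound for
arbitrary tensor fields. In Section 4, we compute it for densities. In Section
5, we classify the extremal operators. The Appendix contains a proof of the
existence of balanced metrics.

\section{Slopes and balanced metrics}

In this section we define the slope of a graded module, and we show that the
maximal slope is additive under tensor products.

We work over $\C$. Let $\fa=\bigoplus_{j\ge0}\fa_j$ be a graded Lie algebra
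with finite-dimensional components. By a {\em module} we mean a
finite-dimensional $\fa$-module $V=\bigoplus_{a\in\Z}V_{(a)}$ such that
$\fa_jV_{(a)}\subset V_{(a-j)}$. All submodules are understood to be graded.
We denote by $E$ the operator acting as $a$ on $V_{(a)}$.

\begin{de}
The {\em slope} of a nonzero module $V$ is $\mu(V)=\tr E/\dim V$. We write
$\mx(V)$ for the largest slope of a nonzero submodule. We say that $V$ is
{\em stable} if $\mu(S)<\mu(V)$ for every submodule $S\ne0,V$.
\end{de}

The slope of a filtered module is a weighted average of the slopes of the
successive quotients. Applying this to the induced filtration of a submodule,
we see that if $V$ has a filtration with nonzero quotients $V^{(j)}$, then
\begin{equation}\label{efilt}
\mx(V)\le\max_j\mx(V^{(j)}).
\end{equation}

\begin{lem}\label{lhn}
Every nonzero module $V$ has a filtration whose quotients are stable of slope
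at most $\mx(V)$.
\end{lem}

\begin{proof}
Let $S$ have minimal dimension among the submodules of slope $\mx(V)$. Then
$S$ is stable. If a submodule $S'$ properly contains $S$, then
$\mu(S')\le\mu(S)$, so that $\mu(S'/S)\le\mu(S)$. The assertion follows by
induction, applied to $V/S$.
\end{proof}

Only finitely many modules are considered at a time. We choose $j_0$ such that
$\fa_j$ acts as zero on all of them for $j>j_0$, and we fix a homogeneous
basis $X_1,\dots,X_s$ of $\fa_0\oplus\cdots\oplus\fa_{j_0}$.

\begin{de}
A Hermitian metric on a nonzero module $V$ is {\em balanced} if the
homogeneous components are mutually orthogonal and
\begin{equation}\label{ebal}
\sum_{p=1}^s[X_p,X_p^*]=\mu(V)-E .
\end{equation}
\end{de}

The following is a special case of King's theorem on representations of
quivers \cite{king}. We include a proof in the Appendix.

\begin{prop}\label{pking}
Every stable module has a balanced metric.
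\end{prop}

\begin{lem}\label{ltensor}
A tensor product of balanced metrics is balanced.
\end{lem}

\begin{proof}
On $V\otimes V'$ we have
$$[X_p,X_p^*]=[X_p,X_p^*]\otimes1+1\otimes[X_p,X_p^*].$$
The same formula holds for $E$, and $\mu(V\otimes V')=\mu(V)+\mu(V')$.
\end{proof}

\begin{lem}\label{lbochner}
Let $V$ carry a balanced metric and let $S$ be a nonzero submodule. Then
$\mu(S)\le\mu(V)$. If equality holds, then $S$ and $S^\perp$ are preserved by
all the operators $X_p$ and $X_p^*$.
\end{lem}

\begin{proof}
Let $\pi$ be the orthogonal projection onto $S$, and let $\|\cdot\|$ be the
Hilbert--Schmidt norm. Since $X_p\pi=\pi X_p\pi$, we have
$$\tr(\pi[X_p,X_p^*])=\|\pi X_p\|^2-\|X_p\pi\|^2=\|\pi X_p(1-\pi)\|^2 .$$
Summing over $p$ and using (\ref{ebal}) we get
$$(\mu(V)-\mu(S))\dim S=\sum_p\|\pi X_p(1-\pi)\|^2 .$$
This proves the inequality. In the case of equality every $X_p$ commutes with
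$\pi$, and hence so does $X_p^*$.
\end{proof}

Now we have:

\begin{thm}\label{tadd}
For any nonzero modules $V_1,\dots,V_r$,
$$\mx(V_1\otimes\cdots\otimes V_r)=\mx(V_1)+\cdots+\mx(V_r).$$
\end{thm}

\begin{proof}
Tensoring submodules of maximal slope gives the inequality ``$\ge$''. By Lemma
\ref{lhn}, the tensor product has a filtration whose quotients are tensor
products of stable modules, each such product having slope at most
$\sum_i\mx(V_i)$. By Proposition \ref{pking} and Lemmas \ref{ltensor} and
\ref{lbochner}, the maximal slope of each quotient equals its slope. We
conclude by (\ref{efilt}).
\end{proof}

\section{A sharp bound for tensor fields}

In this section we translate invariant operators into submodules of tensor
products, and we prove our first main result.

Let $W$ be the Lie algebra of polynomial vector fields on $\C^n$. Let $W_j$
consist of the fields whose coefficients are homogeneous of degree $j+1$. We
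identify $W_0$ with $\fgl_n$ by $x_j\partial_i\mapsto E_{ji}$. From now on,
$$\fa=\fsl_n\oplus W_1\oplus W_2\oplus\cdots .$$

For a finite-dimensional irreducible $\fgl_n$-module $U$, the module of
{\em tensor fields of type $U$} is $F(U)=\C[x_1,\dots,x_n]\otimes U$, on which
$\xi=\sum_i\xi_i\partial_i$ acts by
$$\xi(f\otimes u)=\xi(f)\otimes u+\sum_{i,j}(\partial_j\xi_i)f\otimes E_{ji}u .$$
When $U$ is one-dimensional we get the module $F_\lambda$ of {\em densities of
weight} $\lambda\in\C$, where $\xi$ acts as
$\xi+\lambda\operatorname{div}\xi$. Let $\fm=(x_1,\dots,x_n)$ and set
$$V_m(U)=\big(F(U)/\fm^{m+1}F(U)\big)^* .$$
We grade this space by the order of the derivatives, so that it lives in
degrees $0,\dots,m$. It is a module in the sense of Section 2.

\begin{de}
An {\em invariant operator} is a multilinear differential operator
$$B:F(U_1)\otimes\cdots\otimes F(U_r)\to F(U')$$
which commutes with $W$. We say that $B$ is {\em of type} $(m_1,\dots,m_r)$ if
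it has order at most $m_i$ in the $i$-th argument.
\end{de}

An invariant operator commutes with translations, so it has constant
coefficients. It also commutes with the Euler field, so all its terms contain
the same total number $k$ of derivatives. We call $k$ the {\em order} of $B$.
The following is the standard description of invariant operators by singular
vectors (cf.\ \cite{gr}):

\begin{lem}\label{lsymbol}
Set $V=V_{m_1}(U_1)\otimes\cdots\otimes V_{m_r}(U_r)$.

a) A nonzero invariant operator of type $(m_1,\dots,m_r)$ and order $k$
determines a nonzero submodule of $V$ concentrated in degree $k$.

b) The density-valued invariant operators of this type and of order $k$
correspond bijectively to the elements $\varphi\in V_{(k)}$ killed by $\fa$.
\end{lem}

\begin{proof}
The operator $B$ is determined by the map
$$\beta:\ f_1\otimes\cdots\otimes f_r\mapsto B(f_1,\dots,f_r)(0)\in U'.$$
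This map commutes with $\bigoplus_{j\ge0}W_j$, where $W_j$ acts as zero on
$U'$ for $j\ge1$. The image of the transpose of $\beta$ is the submodule in
a). If $U'$ is one-dimensional, then $\beta$ is an element of $V_{(k)}$ killed
by $\fa$.

Conversely, given $\varphi$, let $B$ be the operator with constant
coefficients whose value at the origin is $\varphi$. The Euler field acts on
$\varphi$ as a scalar, and this determines the weight of the target. Then
$B\xi-\xi B$ vanishes at the origin for all $\xi\in W$. By translation it
vanishes everywhere.
\end{proof}

\begin{thm}\label{tgeneral}
Let $B:F(U_1)\otimes\cdots\otimes F(U_r)\to F(U')$ be a nonzero invariant
operator of type $(m_1,\dots,m_r)$ and order $k$. Then
\begin{equation}\label{egeneral}
k\le\sum_{i=1}^r\mx(V_{m_i}(U_i)).
\end{equation}
Furthermore, for any $U$ and $m$ there exist $d\ge1$ and a nonzero
skew-symmetric density-valued invariant operator on $F(U)^{\otimes d}$, of
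type $(m,\dots,m)$, for which equality holds.
\end{thm}

\begin{proof}
The submodule in Lemma \ref{lsymbol} a) has slope $k$, so (\ref{egeneral})
follows from Theorem \ref{tadd}.

Let $S\subset V_m(U)$ be a submodule of maximal slope and let $d=\dim S$. The
line $\Lambda^dS\subset V_m(U)^{\otimes d}$ has degree $d\mu(S)$. It is killed
by $\fa$, because every element of $\fa$ has trace zero on $S$. Now we apply
Lemma \ref{lsymbol} b).
\end{proof}

\begin{coro}
Fix $U$ and $m$. The maximal order of an invariant operator on
$F(U)^{\otimes r}$ of type $(m,\dots,m)$ is $r\,\mx(V_m(U))+O(1)$ as
$r\to\infty$. It equals $r\,\mx(V_m(U))$ whenever the integer $d$ above
divides $r$.
\end{coro}

\begin{proof}
Multiply $\lfloor r/d\rfloor$ copies of the operator in Theorem
\ref{tgeneral}, taken in disjoint sets of arguments, by a nonzero invariant
operator of order zero in the remaining arguments.
\end{proof}

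\section{Jets of densities}

In this section we compute the maximal slope for densities.

Write $V_m(\lambda)$ for the module associated with $F_\lambda$. Its dimension
is $M=\binom{m+n}{n}$, and
$$\tr E=\sum_{a=0}^ma\binom{a+n-1}{n-1}=n\binom{m+n}{n+1}=\frac{nm}{n+1}M .$$
For $\lambda=0$ and $m\ge1$ we have a decomposition of modules
\begin{equation}\label{esplit}
V_m(0)=\C\oplus V_m^+,\qquad V_m^+=(\fm/\fm^{m+1})^*,
\end{equation}
with $\C$ in degree zero. Set
$$\nu(\lambda,m)=
\begin{cases}
\dfrac{nm}{n+1}&\text{if }\lambda\ne0\text{ or }m=0,\\[3mm]
\dfrac{nm}{n+1}\cdot\dfrac{M}{M-1}&\text{if }\lambda=0\text{ and }m\ge1.
\end{cases}$$
This is the slope of $V_m(\lambda)$ in the first case and of $V_m^+$ in the
second.

We shall use the fields $e_j=x_1^{j+1}\partial_1$. For $n=1$, let $v_a$ be the
basis of $V_m(\lambda)$ dual to the monomials $x^a$. Then
\begin{equation}\label{eaction}
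e_jv_a=-\big(a-j+(j+1)\lambda\big)v_{a-j},
\end{equation}
where $v_a=0$ for $a<0$. Also for $n=1$, the differential $d:F_0\to F_1$
identifies $V_m^+$ with $V_{m-1}(1)$, with the degrees raised by one.

\begin{prop}\label{pstable}
The modules $V_m^+$, and the modules $V_m(\lambda)$ with $\lambda\ne0$, are
stable, with the single exception of $V_2(-\frac12)$ for $n=1$. The
exceptional module has the submodule $S=\C v_0+\C v_2$. Both $S$ and
$V_2(-\frac12)/S$ are stable of slope $1$, and $e_1$ acts as zero on them.
\end{prop}

\begin{proof}
Each homogeneous component is irreducible under $\fsl_n$. Thus a submodule is
the sum of the components whose degrees lie in some set $D$. If $D$ is a
proper nonempty initial segment of the set of all degrees, the submodule has
smaller slope than the whole module.

Assume $n\ge2$. The field $x_1^2\partial_2$ has zero divergence, and it does
not kill $x_2^b$ for $b\ge1$. If $\lambda\ne0$, we also have
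$e_1\cdot1=2\lambda x_1\ne0$. Hence $D$ is always an initial segment.

Assume $n=1$. It suffices to treat $\lambda\ne0$. By (\ref{eaction}), $D$ is
an initial segment unless $2\lambda=-b$ for an integer $b$ with
$1\le b\le m-1$. In that case $e_1v_{b+1}=0$, while $e_1v_a\ne0$ for all other
$a\ge1$. Moreover,
$$e_2v_{b+1}=(1-\lambda)v_{b-1}\ne0,\qquad
e_2v_{b+2}=-\lambda v_b\ne0\quad(\text{if }b+2\le m).$$
So the only other possibility is $D=\{0,\dots,b-1,b+1\}$. The corresponding
slope is
$$\frac b2+\frac1{b+1}\le\frac{b+1}2\le\frac m2 ,$$
with equality throughout only for $b=1$ and $m=2$. The assertions about this
case follow from (\ref{eaction}).
\end{proof}

By Proposition \ref{pstable}, (\ref{efilt}) and (\ref{esplit}), we have
$\mx(V_m(\lambda))=\nu(\lambda,m)$ in all cases. Therefore we obtain:

\begin{thm}\label{tdensity}
Every nonzero invariant operator on
$F_{\lambda_1}\otimes\cdots\otimes F_{\lambda_r}$ of type $(m_1,\dots,m_r)$
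and order $k$ satisfies
\begin{equation}\label{edensity}
k\le\nu(\lambda_1,m_1)+\cdots+\nu(\lambda_r,m_r).
\end{equation}
In particular, for $n=1$ we have $2k\le m_1+\cdots+m_r+z$, where $z$ is the
number of indices $i$ with $\lambda_i=0$ and $m_i\ge1$.
\end{thm}

\section{Classification of the extremal operators}

In this section we determine the density-valued operators for which
(\ref{edensity}) is an equality. We call them {\em extremal}.

\begin{de}\label{dbasic}
The {\em basic operators} are the following.
\begin{enumerate}
\item[(a)] The Wronskian $\det(\partial^\alpha f_j)_{|\alpha|\le m}$ of $M$
densities of one and the same nonzero weight, and the Wronskian
$\det(\partial^\alpha f_j)_{1\le|\alpha|\le m}$ of $M-1$ densities of weight
zero. We include the identity operator of any $F_\lambda$ as the case $m=0$.
\item[(b)] For $n+1$ densities of arbitrary nonzero weights $\lambda_j$, the
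determinant whose $j$-th column is
$(\lambda_jf_j,\partial_1f_j,\dots,\partial_nf_j)$. For $n=1$ this is the
Poisson bracket $\{f_1,f_2\}$.
\item[(c)] For $n=1$, the operator $d\{f_1,f_2\}$ on two densities of nonzero
weights with sum $-1$.
\item[(d)] For $n=1$, the Grozman operator
$2(fg'''-f'''g)+3(f'g''-f''g')$ on two densities of weight $-\frac23$.
\end{enumerate}
For $n=1$ we also allow any argument of weight one in (a)--(c) to be replaced
by the differential of an argument of weight zero.
\end{de}

The operators in (a) and (b) are invariant by Lemma \ref{lsymbol} b), since
they are top exterior powers of modules; for (b) see Lemma \ref{liso} below.
Those in (c) and (d) are invariant by \cite{gr}. Counting derivatives shows
that every basic operator is extremal.

We shall use three known results.
\begin{enumerate}
\item[(I)] (Cartan; see \cite{gqs}.) An irreducible Lie subalgebra of
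$\fsl(V)$ containing an operator of rank one is $\fsl(V)$, or is $\fsp(V)$ for
some symplectic form.
\item[(II)] (Weyl \cite{weyl}.) In a tensor product of copies of $V$ and
$V^*$, the $\fsl(V)$-invariants are spanned by products of determinants and
pairings. In a tensor power of $V$, the $\fsp(V)$-invariants are spanned by
products of pairings.
\item[(III)] (Grozman \cite{gr}.) For $n=1$, a nonzero invariant bilinear
operator of positive order on two densities of nonzero weights is a scalar
multiple of one of the operators (b), (c), (d).
\end{enumerate}

Call a module {\em standard} if it is $V_m(\lambda)$ with $\lambda\ne0$ and
$m\ge1$, the exception in Proposition \ref{pstable} being excluded, or if
$n\ge2$ and it is $V_m^+$. Standard modules are stable and have dimension at
least two.

\begin{lem}\label{liso}
Let $V$ and $V'$ be standard modules, with data $(\lambda,m)$ and
$(\lambda',m')$.

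a) They are isomorphic up to a shift of the grading if and only if $m=m'$ and
either $\lambda=\lambda'$, or $m=1$ and $\lambda\lambda'\ne0$.

b) If $n\ge2$ and $V^*$ is isomorphic to $V'$ up to a shift, then $n=2$ and
$V=V'=V_1^+$.
\end{lem}

\begin{proof}
Suppose that $V$ and $V'$ are isomorphic. Comparing the dimensions of the
homogeneous components, we get $m=m'$, and $\lambda=0$ if and only if
$\lambda'=0$. Let $\lambda\lambda'\ne0$ and $m\ge2$. In $F_{\lambda'}$ we have
$$\big(3e_1^2-2(2\lambda+1)e_2\big)\cdot1=12\lambda'(\lambda'-\lambda)x_1^2 .$$
The same operator kills $1\in F_\lambda$. An isomorphism of the jet spaces
matches the lines spanned by $1$, so $\lambda'=\lambda$.

For $m=1$ and $\lambda\ne0$, the action of $\fa$ on the basis
$\lambda f(0),\partial_1f(0),\dots,\partial_nf(0)$ of $V_1(\lambda)$ does not
depend on $\lambda$. This proves a).

For $n\ge2$ the dimensions of the components of a standard module increase
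strictly with the degree, while those of its dual decrease. So in b) both
modules have only one component, and $V=V'=V_1^+$. This $\fsl_n$-module is
self-dual only for $n=2$.
\end{proof}

Let $V_1,\dots,V_r$ be standard modules, equipped with balanced metrics. Let
$\fg$ be the Lie subalgebra of $\bigoplus_i\fgl(V_i)$ generated by the
operators $X_p$ and $X_p^*$, each acting on all the $V_i$ at once. By
(\ref{ebal}), $\fg$ contains the element acting on each $V_i$ as
$E-\mu(V_i)$. Our key observation is the following:

\begin{prop}\label{pgroup}
The Lie algebra $\fg$ is semisimple. On each $V_i$ exactly one simple ideal of
$\fg$ acts nontrivially, and it acts as $\fsl(V_i)$ or $\fsp(V_i)$. If $V_i$
and $V_j$ belong to the same simple ideal, then $V_j$ is isomorphic to $V_i$
or to $V_i^*$ as a $\fg$-module.
\end{prop}

\begin{proof}
The image $\fg_i$ of $\fg$ in $\fgl(V_i)$ consists of traceless operators. A
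$\fg$-submodule of $V_i$ is graded, and its orthogonal complement is also a
$\fg$-submodule. A stable module is not a direct sum of two nonzero
submodules, so $\fg_i$ is irreducible.

If $V_i=V_m(\lambda)$, then $e_m$ sends the jet $1$ to $(m+1)\lambda x_1^m$
and kills the $m$-jets of all other monomials. If $V_i=V_m^+$, then
$x_2^m\partial_1\in\fa$ sends $x_1$ to $x_2^m$ and kills the $m$-jets of all
other monomials. In both cases $\fg_i$ contains an operator of rank one. By
(I), $\fg_i$ is $\fsl(V_i)$ or $\fsp(V_i)$, and hence it is simple.

Being closed under adjoints, $\fg$ is reductive. Its center maps to zero in
every $\fg_i$, so $\fg$ is semisimple. As $\fg_i$ is simple, exactly one
simple ideal maps onto it, and the others map to zero.

The algebras $\fsl_d$ $(d\ge3)$ and $\fsp_{2d}$ $(d\ge1)$ are pairwise
non-isomorphic. Any automorphism of one of them carries the defining
representation to itself or to its dual. This gives the last assertion.
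\end{proof}

\begin{coro}\label{cstandard}
Let $P=V_1\otimes\cdots\otimes V_r$ be a tensor product of standard modules.
Every $\fg$-invariant in $P$ is a linear combination of products of basic
operators in disjoint sets of arguments.
\end{coro}

\begin{proof}
By Proposition \ref{pgroup} and (II), the invariants are spanned by products
of determinants and pairings. An isomorphism of $\fg$-modules commutes with
$\fa$ and respects the gradings up to a shift.

A determinant involves mutually isomorphic modules, so by Lemma \ref{liso} a)
it is a multiple of an operator (a) or (b). A pairing is an invariant bilinear
operator of positive order. For $n=1$ it is basic up to a scalar by (III). For
$n\ge2$, Lemma \ref{liso} b) shows that it is a multiple of the Wronskian of
two functions on $\C^2$.
\end{proof}

Next, we treat the exceptional module.

\begin{lem}\label{lexception}
Let $n=1$ and $Q=V_2(-\frac12)^{\otimes q}$. Every element of $Q_{(q)}$ killed
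by $\fa$ is a linear combination of products of basic operators in disjoint
sets of arguments.
\end{lem}

\begin{proof}
On $V=V_2(-\frac12)$, the fields $e_1$ and $e_2$ act as nonzero multiples of
the matrix units $v_1\mapsto v_0$ and $v_2\mapsto v_0$. These span the
nilradical of a parabolic subalgebra of $\fgl(V)$.

Order the basis as $(v_0,v_2,v_1)$. Consider an irreducible
$\fgl(V)$-submodule of $Q$ with highest weight
$(\gamma_1,\gamma_2,\gamma_3)$, a partition of $q$. Its vectors killed by the
nilradical form the irreducible module for the Levi subalgebra generated by
the highest weight vector. Their degrees are therefore at most
$$2\gamma_2+\gamma_3\le\gamma_1+\gamma_2+\gamma_3=q .$$
Degree $q$ occurs only if $\gamma_1=\gamma_2$, and then only for the highest
weight vector.

The highest weight vectors in $Q$ with $\gamma_1=\gamma_2$ are spanned by the
products of $v_0\wedge v_2$ and $v_0\wedge v_2\wedge v_1$, placed in arbitrary
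positions. Up to scalars, these are the operator (c) and the Wronskian of
three densities.
\end{proof}

We are now in a position to prove our second main result.

\begin{thm}\label{textremal}
A nonzero density-valued invariant operator of type $(m_1,\dots,m_r)$ on
$F_{\lambda_1}\otimes\cdots\otimes F_{\lambda_r}$ is extremal if and only if
it is a linear combination of products of basic operators in disjoint sets of
arguments, each product having order $m_i$ in the $i$-th argument for all $i$.
\end{thm}

\begin{proof}
The ``if'' part is clear. Let $B$ be extremal of order $k$, and let $\varphi$
be the corresponding element of $\bigotimes_iV_{m_i}(\lambda_i)$.

We first make some reductions. Decompose $\varphi$ according to
(\ref{esplit}) in each argument with $\lambda_i=0$ and $m_i\ge1$. Every
component has degree $k$ and is killed by $\fa$. By Theorem \ref{tadd}, a
component involving the summand $\C$ vanishes. Thus we may replace
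$V_{m_i}(0)$ by $V_{m_i}^+$. For $n=1$ this means that $B$ factors through $d$
in that argument, so we may replace $(0,m_i)$ by $(1,m_i-1)$. The arguments
with $m_i=0$ split off as factors of type (a).

Hence we may assume that $\varphi\in P\otimes Q$, where $P$ is a tensor
product of standard modules and $Q=V_2(-\frac12)^{\otimes q}$. Here $q=0$ if
$n\ge2$, and $k=\mu(P)+q$. Equip $P$ with the tensor product of balanced
metrics, and define $\fg$ as above.

Suppose that $q=0$. The line $\C\varphi$ is a submodule of slope $\mu(P)$. By
Lemma \ref{lbochner}, it is preserved by each $X_p^*$. Since
$\langle X_p^*\varphi,\varphi\rangle=\langle\varphi,X_p\varphi\rangle=0$, we
get $X_p^*\varphi=0$. So $\varphi$ is $\fg$-invariant, and Corollary
\ref{cstandard} applies.

Suppose now that $q\ge1$, so that $n=1$. Let $I\subset P$ and $I'\subset Q$ be
the smallest subspaces such that $\varphi\in I\otimes I'$. They are
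submodules, and $\varphi$ identifies $I$ with the dual of $I'$, the degree $a$
corresponding to $k-a$. In particular, $\mu(I)+\mu(I')=k$. As
$\mu(I)\le\mu(P)$ and $\mu(I')\le\mx(Q)=q$, both of these are equalities.

By Proposition \ref{pstable} and Theorem \ref{tadd}, $Q$ has a filtration
whose quotients have maximal slope $q$ and are killed by $e_1$. Since
$\mu(I')=q$, every nonzero quotient of the induced filtration of $I'$ has
slope exactly $q$. Dually, $I$ has a filtration whose quotients have slope
$\mu(P)$ and are killed by $e_1$. Every nonzero term of this filtration has
slope $\mu(P)$. By Lemma \ref{lbochner}, $I$ is a $\fg$-submodule and the
filtration splits. Therefore $e_1I=0$.

On every standard module $e_1v_1=-2\lambda v_0\ne0$. By Proposition
\ref{pgroup}, $e_1$ then has a nonzero component in every simple ideal of
$\fg$, so it generates $\fg$ as an ideal. Consequently $\fg I=0$. It follows
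that $I$ lies in degree $\mu(P)$, and that $I'$ lies in degree $q$ and is
killed by $\fa$. We conclude by Corollary \ref{cstandard} and Lemma
\ref{lexception}.
\end{proof}

For operators on the line we get:

\begin{coro}\label{cline}
Let $n=1$, and let $B$ be a nonzero invariant $r$-linear operator of type
$(m_1,\dots,m_r)$ and order $k$ on densities of arbitrary weights. If
$m_1+\cdots+m_r\le r^2$, then $k\le r(r+1)/2$. If $m_i\le r$ for all $i$, then
$k=r(r+1)/2$ holds if and only if all the weights are zero and $B$ is a
multiple of the Wronskian of $df_1,\dots,df_r$.
\end{coro}

\begin{proof}
The inequality follows from Theorem \ref{tdensity}, since $z\le r$. If
$m_i\le r$ for all $i$ and $k=r(r+1)/2$, then $z=r$, every $m_i$ equals $r$,
and $B$ is extremal. A basic operator on densities of weight zero with order
$r$ in each argument is a multiple of the Wronskian of $r$ differentials. Now
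Theorem \ref{textremal} applies.
\end{proof}

\begin{rem}\label{rlimit}
The hypothesis of Corollary \ref{cline} is a real restriction. The Wronskian
of four densities of weight $-\frac54$ is a $1$-form. Integrating by parts to
remove the derivatives from the last argument, we get an invariant ternary
operator of order $6$, which has order $5$ in each argument. It attains the
value $r(r+1)/2$, but Theorem \ref{tdensity} gives only $k\le7$. Whether
$k\le r(r+1)/2$ holds for all invariant operators on the line remains open. By
Theorem \ref{tdensity}, any counterexample must have
$m_1+\cdots+m_r\ge r^2+2$.
\end{rem}

\section*{Appendix}

Here we prove Proposition \ref{pking}, by the Kempf--Ness argument used in
\cite{king}.

\begin{proof}[Proof of Proposition \ref{pking}]
Let $V$ be stable and set $\mu=\mu(V)$. We may assume $\dim V\ge2$. Start with
any metric for which the homogeneous components are orthogonal. For
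$g=(g_a)\in G=\prod_aGL(V_{(a)})$, set
$$f(g)=\sum_p\|gX_pg^{-1}\|^2+2\sum_a(a-\mu)\log|\det g_a| .$$
This function is unchanged when $g$ is multiplied on the left by a unitary
element of $G$ or by a nonzero scalar. To show that it attains its minimum, it
thus suffices to consider $g=e^{A/2}$, where $A$ is Hermitian, traceless and
degree-preserving.

Let $A\ne0$. Choose an orthonormal basis of homogeneous eigenvectors $u_i$ of
$A$, with eigenvalues $\alpha_i$ and degrees $a_i$. Then
$$f(e^{tA/2})=\sum_{p,i,j}|\langle X_pu_j,u_i\rangle|^2e^{t(\alpha_i-\alpha_j)}
+t\sum_i\alpha_i(a_i-\mu),$$
which is a convex function of $t$. We claim that it tends to $+\infty$ with
$t$. This is clear if a term with $\alpha_i>\alpha_j$ occurs. Otherwise, for
every real $c$, the span $S_c$ of the $u_i$ with $\alpha_i\le c$ is a
submodule. As $\sum_i(a_i-\mu)=0$, we have
$$\sum_i\alpha_i(a_i-\mu)=\int\big(\mu-\mu(S_c)\big)\dim S_c\;dc ,$$
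where the integral is taken over the interval on which $S_c\ne0,V$. This
interval is nonempty because $A$ is not a scalar, and the integrand is
positive by stability. The claim follows.

For each $A$ of norm one choose $t_A>0$ with $f(e^{t_AA/2})>f(1)$. This
inequality persists for nearby $A$ by continuity, and for $t\ge t_A$ by
convexity. By compactness of the unit sphere, $f(e^{A/2})>f(1)$ whenever
$\|A\|$ is large enough. So $f$ attains its minimum at some $g$.

Set $Y_p=gX_pg^{-1}$. For any Hermitian degree-preserving $C$, differentiating
$f(e^{tC/2}g)$ at $t=0$ gives
$$\tr\Big(C\Big(\sum_p[Y_p,Y_p^*]+E-\mu\Big)\Big)=0 .$$
The operator in the inner parentheses is itself Hermitian and
degree-preserving, so it is zero. Hence the metric
$(u,v)\mapsto\langle gu,gv\rangle$ is balanced.
\end{proof}

\end{document}
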